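\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\C}{\mathbb C}
\newcommand{\bS}{\mathbb S}
\newcommand{\cF}{\mathcal F}
\newcommand{\id}{\operatorname{id}}
\newcommand{\interior}{\operatorname{int}}

\title[Classification of branched coverings of $3$-manifolds]{Classification of branched coverings of $3$-manifolds via local moves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that homotopic branched coverings of degree at least four between closed oriented $3$-manifolds are homotopic through branched coverings, provided that they are surjective on fundamental groups. For simple coverings, the deformation can be built from isotopies and the two local moves of Montesinos. This is the uniqueness counterpart of Edmonds' existence theorem from 1979, and it extends the solution of the covering moves problem from the $3$-sphere to all closed oriented targets.
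\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

By a theorem of L\"uroth and Clebsch, a connected simple branched covering of the $2$-sphere is determined, up to homeomorphisms, by its degree and its genus. Gabai and Kazez \cite{GK} extended this to all closed oriented target surfaces for \emph{primitive} coverings, that is, coverings which are surjective on fundamental groups. In dimension three, the existence half of such a classification is due to Edmonds \cite{Edm}:
\begin{quote}
A primitive map of degree at least three between closed, connected, and oriented $3$-manifolds is homotopic to a branched covering.
\end{quote}
The purpose of this article is to supply the uniqueness half. The terminology is explained after the statement.

\begin{theorem}\label{thm:short}
Let $M$ and $N$ be closed, connected, and oriented $3$-manifolds, and let $f_0,f_1\colon M\to N$ be primitive branched coverings of degree $d\ge4$. If $f_0$ and $f_1$ are homotopic, then they are homotopic through branched coverings.
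\end{theorem}

A \emph{branched covering} $f\colon M\to N$ between compact oriented manifolds is a piecewise linear map with $f^{-1}(\partial N)=\partial M$ which is an orientation preserving embedding on each top-dimensional simplex of some triangulation. In dimension three, $f$ is \emph{simple} if each fiber contains at most one point where $f$ is not a local homeomorphism, and $f$ has the form $(z,t)\mapsto(z^2,t)$ near such a point. The definition for surfaces is analogous. The branch values of a simple covering form a link, or a tangle if $\partial N\neq\varnothing$. The monodromy labels its meridians by transpositions of the sheets.

Suppose that a ball $B\subset \interior N$ meets the branch link in two parallel unknotted arcs with different labels. The \emph{Montesinos moves} change the labelled link in $B$ as follows; both directions of twisting are allowed.
\begin{itemize}
\item[(C)] If the labels have one sheet in common, insert three half twists.
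\item[(N)] If the labels are disjoint, insert two half twists.
\end{itemize}
Both before and after a move, the preimage of $B$ is a disjoint union of balls. The new link therefore defines a simple covering with the same source $M$. It agrees with $f$ outside $f^{-1}(B)$ and is unique up to isotopy.

An \emph{isotopy} of a covering $f$ is a family $\beta_t\circ f\circ\alpha_t$, where $\alpha_t$ and $\beta_t$ are isotopies of the source and the target which start from the identity and fix the boundary. We call two simple coverings \emph{equivalent}, and write $f_0\sim f_1$, if they are related by finitely many isotopies and Montesinos moves. Theorem \ref{thm:short} is a consequence of the following more precise result.

\begin{theorem}\label{thm:main}
Let $M$ and $N$ be closed, connected, and oriented $3$-manifolds. Two primitive simple coverings $M\to N$ of degree $d\ge4$ are equivalent if and only if they are homotopic.
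\end{theorem}

For $N=\bS^3$, the question of which moves relate two coverings with the same source was raised by Montesinos; see \cite{Mon}. Piergallini \cite{Pie91} and Apostolakis \cite{Apo} gave complete sets of moves in degrees three and four. They also showed that (C) and (N) suffice after adding a sheet \cite{Pie95,Apo}. Bobtcheva and Piergallini \cite{BP} proved that these two moves relate any two labelled links in $\bS^3$ of the same degree $d\ge4$ which represent the same connected oriented manifold. A proof based on plats is due to Mukherjea \cite{Muk}. To our knowledge, Theorem \ref{thm:main} is the first result of this kind for general targets. For $N=\bS^3$ it recovers the theorem of Bobtcheva and Piergallini, with a prescribed identification of the two sources. The proof does not use these earlier results.

\subsection{Classification of simple coverings}

In combination with Edmonds' theorem and Lemma \ref{lem:simplify}, Theorem \ref{thm:main} gives the following classification.

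\begin{corollary}
Let $M$ and $N$ be as above and $d\ge4$. The equivalence classes of primitive simple coverings $M\to N$ of degree $d$ correspond bijectively to the homotopy classes of primitive maps $M\to N$ of degree $d$.
\end{corollary}

If $N$ is aspherical, for instance hyperbolic, such a covering is thus determined up to equivalence by the conjugacy class of the homomorphism $\pi_1(M)\to\pi_1(N)$.

\subsection{The bound on the degree}

The bound in Theorem \ref{thm:main} is optimal. In degree three only the move (C) is available, and Montesinos \cite{Mon} showed that it does not suffice for $N=\bS^3$. We do not know whether the weaker conclusion of Theorem \ref{thm:short} holds for $d=3$. A version for non-primitive coverings is given in Section \ref{sec:reformulation}.

\subsection{Outline of the proof}

We prove existence and uniqueness together for four targets in turn: the disc, the ball, a handlebody, and a closed manifold. For the last one only uniqueness is needed.

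We first show that the space of branched coverings of the disc by a fixed surface is simply connected for $d\ge4$. We cover this space by open sets indexed by arcs in the surface and reduce the claim to a connectivity theorem of Harer. The relation between coverings and ordered systems of arcs appears in the work of Chang, Haiden, and Schroll \cite{CHS}. We then pass to the ball by means of bridge positions and Heegaard splittings. This follows the general strategy of Piergallini \cite{Pie91}.

For the other targets, we cut along a surface $S$. An adaptation of the classical tube equivalence of Seifert surfaces shows that the preimages of $S$ under two homotopic coverings agree after adding tubes. Existence over the pieces realizes each tube by a new covering, and uniqueness over the pieces shows that this covering is equivalent to the old one.

\section{Preliminaries}

All manifolds are compact and oriented. Since their dimension is at most three, we pass freely between the piecewise linear and smooth categories. Homotopies and isotopies fix the boundary unless we say otherwise. We write $I=[0,1]$, and $N_S$ for the manifold $N$ cut open along $S$.

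\subsection{Two elementary deformations}

The first is the Alexander trick. If $f$ is a branched covering between balls, let $f_t(x)=tf(x/t)$ for $|x|\le t$, and let $f_t$ be the cone over the boundary map elsewhere. This deforms $f$ to a cone. Hence \emph{two branched coverings between balls with the same boundary values are homotopic through branched coverings}. In particular, equivalent simple coverings are homotopic through branched coverings.

For the second, we say that a branched covering $\varphi\colon F\to S$ of a connected surface is \emph{full} if some disc $D\subset S$ has connected preimage. In this case, over every connected subsurface containing $D$, the source is connected and $\varphi$ is primitive. Indeed, each component of the preimage meets $\varphi^{-1}(D)$, and a lift of a loop based in $D$ can be closed up within $\varphi^{-1}(D)$.

\begin{lemma}\label{lem:fingers}
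Let $f\colon M\to N$ be a primitive simple covering between connected $3$-manifolds and let $S\subset N$ be a properly embedded surface. After an isotopy, $f$ is transverse to $S$ and full over each component of $S$.
\end{lemma}

\begin{proof}
The labels of all meridians generate a normal subgroup of the monodromy group. Its orbits define an unbranched covering of $N$ through which $f$ factors. Since $f$ is primitive, there is only one orbit.

Fix a regular value $y$ in a component of $S$. There are then finitely many arcs from $y$ to the branch locus whose labels generate a transitive group. We may take them to be embedded and disjoint away from $y$. Drag thin fingers of the branch locus along these arcs and through a small disc around $y$ in $S$. The preimage of this disc becomes connected. Repeat for the other components.
\end{proof}

\subsection{Marked Hurwitz spaces}\label{sec:hurwitz}

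We regard the disc $D$ as $\C$ together with its circle of directions at infinity. Let $\Sigma$ be a connected surface with a fixed orientation preserving covering $\partial\Sigma\to\partial D$ of degree $d\geq 1$. The $d$ points over $i\infty$ are the \emph{marked points}, and we denote their set by $P$. We write $\ell=b_1(\Sigma)$.

Let $\cF(\Sigma)$ be the space of branched coverings $\Sigma\to D$ with the given boundary values, modulo precomposition with homeomorphisms isotopic to the identity. We recall its standard structure. It is a complex manifold of dimension $d+\ell-1$, which is the number of critical points counted with multiplicity. A chart is obtained by deforming the local model $z^k$ at each critical point to $z^k+a_2z^{k-2}+\dots+a_k$.

The simple coverings form the complement $\cF^s(\Sigma)$ of a hypersurface. The critical values make $\cF^s(\Sigma)$ a covering space of a configuration space of $\C$, so paths in $\cF^s(\Sigma)$ come from isotopies. A general point of the hypersurface has either one critical point of local degree three, or two critical points with the same value. A small loop around the hypersurface at such a point traces the labelled braid of the move (C) or (N), respectively.

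The following consequence of the Riemann--Roch theorem is well known; compare Bianchi \cite{Bia}.

\begin{lemma}\label{lem:RR}
If $\ell\le d$, then $\cF(\Sigma)$ is contractible.
\end{lemma}

\begin{proof}
If $\Sigma$ is a disc, then $\cF(\Sigma)$ is the space of monic centered polynomials of degree $d$. Otherwise, let $\Sigma$ have genus $g$ and boundary circles of degrees $d_1,\dots,d_n$. Let $\mathcal T$ be the Teichm\"uller space of genus $g$ surfaces with $n$ points $p_j$ and a non-zero tangent vector at each of them. This space is contractible.

A point of $\cF(\Sigma)$ is a point of $\mathcal T$ together with a meromorphic function whose polar divisor is $\sum d_jp_j$ and whose leading coefficients are prescribed by the tangent vectors. Since $\ell=2g+n-1$, the divisor $\sum(d_j-1)p_j$ has degree $d-n\ge2g-1$ and is non-special. Thus $\cF(\Sigma)\to\mathcal T$ is a bundle of non-empty affine spaces.
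\end{proof}

\subsection{Arc complexes}

An \emph{arc system} in a connected surface is a collection of embedded arcs which end at specified boundary points and are otherwise disjoint. It is considered up to isotopy. It is \emph{non-separating} if its complement is connected or, equivalently, if the arcs are linearly independent in homology relative to the boundary with coefficients in $\mathbb F_2$. By convention, $(-1)$-connected means non-empty, and $k$-connectedness is no condition for $k<-1$.

\begin{theorem}[{Harer \cite[Theorem 1.4]{Har}; see also \cite[Section 4]{Wahl}}]\label{thm:harer}
Let $A_0$ and $A_1$ be disjoint non-empty finite sets in the boundary of a connected surface of genus $g$. Let $r$ be the number of boundary circles meeting $A_0\cup A_1$. The simplicial complex of non-separating systems of arcs from $A_0$ to $A_1$ is $(2g+r-3)$-connected.
\end{theorem}

We also use the following link argument \cite[Section 2.1]{HV}. Let $Y$ be a $k$-connected complex in which some simplices are declared \emph{bad}, so that the union of two bad faces of a simplex is bad. The \emph{good link} of a bad simplex $\sigma$ consists of the simplices $\tau$ in its link for which every bad face of $\sigma\cup\tau$ lies in $\sigma$. If the good link of every bad $\sigma$ is $(k-\dim\sigma)$-connected, then the subcomplex of simplices without bad faces is $k$-connected.

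\subsection{Relative Heegaard splittings}\label{sec:RS}

Let $W$ be a connected $3$-manifold whose boundary is divided along a family of circles into non-empty surfaces $R_-$ and $R_+$ without closed components. A \emph{Heegaard surface} is a surface $\Sigma\subset W$, bounded by these circles, which cuts $W$ into pieces $C_\pm$ obtained from collars of $R_\pm$ by attaching $1$-handles. Such surfaces exist. By the Reidemeister--Singer theorem, any two of them become isotopic after stabilizations; see \cite[Section 2]{JTZ} for this relative form.

\section{Ordered arc systems}

Let $\Sigma$ and $P$ be as in Section \ref{sec:hurwitz}, and consider systems of arcs which each join two distinct points of $P$. At every marked point, the orientation arranges the arcs from left to right. A system $\sigma$ is \emph{ordered} if there are real numbers $x_a$, $a\in\sigma$, which strictly increase from left to right at every marked point. Let $X$ be the complex of ordered non-separating systems. In this section we prove the following.

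\begin{proposition}\label{prop:X}
If $d\ge4$ and $\ell\ge5$, then $X$ is simply connected.
\end{proposition}

We begin with a complex of stars.

\begin{lemma}\label{lem:star}
In the setting of Theorem \ref{thm:harer}, let $Z$ be the subcomplex of systems in which each point of $A_1$ is used at most once. If $|A_1|\ge k+2$ and $2g+r\ge2k+4$, then $Z$ is $k$-connected.
\end{lemma}

\begin{proof}
We argue by induction on $k\ge-1$. The complex in Theorem \ref{thm:harer} is $k$-connected, since $2g+r-3\ge2k+1\ge k$. Call a simplex bad if every point of $A_1$ which it uses is used at least twice. A bad simplex $\sigma$ has dimension $p\ge1$ and uses at most $(p+1)/2\le p$ points of $A_1$.

The good link of $\sigma$ is the complex $Z$ of the surface cut along $\sigma$, where $A_0$ is replaced by all corners over $A_0$ and $A_1$ by its unused points. Every new boundary circle contains a corner over $A_0$. Hence the number of boundary circles without specified points does not change, and $2g+r$ drops by the same amount as the first Betti number, namely by $p+1\le2p$. By induction, the good link is $(k-p)$-connected. The link argument now gives the claim.
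\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:X}]
We view a system $\sigma$ as a graph with vertex set $P$. An ordered system stays ordered when we add an arc joining two different components of this graph. Indeed, we may choose the new number to fit at one endpoint, and then translate the numbers on the other component so that it also fits at the other endpoint.

Fix a linear order on $P$. Let $\sigma$ be empty, a vertex, or an edge of $X$. In each component of the graph of $\sigma$, take the least marked point and select the leftmost corner of $\Sigma_\sigma$ at that point. Let $A_0$ consist of the selected corner at the least point of $P$, and let $A_1$ consist of the other selected corners. Let $Z_\sigma$ be the corresponding complex of Lemma \ref{lem:star} in $\Sigma_\sigma$.

By the first paragraph, $Z_\sigma$ lies in the link of $\sigma$ in $X$. Moreover, $Z_\sigma\subset Z_{\sigma'}$ for $\sigma'\subset\sigma$, because least points remain least and leftmost corners remain leftmost when arcs are removed.

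We have $|A_1|\ge d-1-|\sigma|\ge3-|\sigma|$. A component of $\partial\Sigma\cup\sigma$ containing $s$ arcs gives rise to at most $s+1$ boundary circles of $\Sigma_\sigma$, and at least one of them contains a selected corner. So at most $|\sigma|$ circles contain no selected corner. Since $b_1(\Sigma_\sigma)=\ell-|\sigma|$, we obtain
\[
2g+r\ge \ell+1-2|\sigma|\ge 2(1-|\sigma|)+4
\]
for the surface $\Sigma_\sigma$. By Lemma \ref{lem:star}, $Z_\sigma$ is $(1-|\sigma|)$-connected.

In particular, each vertex of $X$ is adjacent to the connected complex $Z_\varnothing$, so $X$ is connected. Given an edge loop $(a_j)$ in $X$, choose vertices $c_j\in Z_{\{a_j,a_{j+1}\}}$ and join $c_{j-1}$ to $c_j$ within $Z_{\{a_j\}}$. The resulting loop is homotopic to the given one and lies in the simply connected complex $Z_\varnothing$.
\end{proof}

\section{Coverings of the disc}

In this section we transfer Proposition \ref{prop:X} to the Hurwitz space. Connectedness of this space is classical; compare \cite{BE,MM}.

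\begin{proposition}\label{prop:disc}
If $d\ge4$, then $\cF(\Sigma)$ is non-empty, connected, and simply connected.
\end{proposition}

Let $\varphi\in\cF(\Sigma)$. A critical point of local degree two with value $w$ is \emph{free} if the two lifts of the ray $w+i[0,\infty)$ starting from it meet no other critical point. These lifts then form an arc between two distinct marked points, called a \emph{thimble}. Different thimbles meet only at endpoints, where they are arranged according to the real parts of their critical values. Thus every system of thimbles is ordered.

For a vertex $a$ of $X$, let $U_a\subset\cF(\Sigma)$ be the set of coverings having a thimble isotopic to $a$. This set is open, since small deformations are supported near the critical points. For a simplex $\sigma$, let $U_\sigma=\bigcap_{a\in\sigma}U_a$.

\begin{lemma}\label{lem:cut}
For every simplex $\sigma$ of $X$, the space $U_\sigma$ is weakly homotopy equivalent to $\cF(\Sigma_\sigma)$, for a suitable boundary covering of the same degree $d$.
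\end{lemma}

\begin{proof}
Let $w_a$ be the critical value belonging to $a\in\sigma$. A thin neighborhood of a compact central part of the thimble $a$ doubly covers a neighborhood of a vertical segment. By changing the covering only there, we can move $w_a$ upwards by any amount. This preserves the thimbles in $\sigma$ and all other critical values. In the charts of Section \ref{sec:hurwitz} it is a translation of the coordinate $w_a$.

Raising all $w_a$ by $2t$ and then subtracting $it$ from the map therefore defines a continuous semiflow on $U_\sigma$. Let $U^+_\sigma$ be the open subset where the values $w_a$ lie in the upper half-plane and all other critical points have values in the lower half-plane. This subset is forward invariant, and each compact set eventually flows into it. So $U_\sigma^+\to U_\sigma$ is a weak equivalence.

Let $K$ be the set of tuples $(w_a)_{a\in\sigma}$ in the upper half-plane whose real parts increase from left to right at every marked point. It is convex, and it is non-empty because $\sigma$ is ordered. Over the upper half-plane, a covering in $U_\sigma^+$ is determined by its tuple in $K$ as follows. Take one copy of the half-plane for each marked point. For each $a\in\sigma$, slit the two copies belonging to the ends of $a$ from $w_a$ vertically down to the real axis, and glue them crosswise.

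For every tuple in $K$, this construction gives a regular neighborhood of $P\cup\sigma$ in $\Sigma$, with $\sigma$ as its system of thimbles. The rest of $\Sigma$ is a copy of $\Sigma_\sigma$. Its map to the lower half-plane is an arbitrary branched covering of degree $d$ with prescribed boundary values. Finally, the mapping classes of $\Sigma$ which fix the arcs of $\sigma$ are exactly the mapping classes of $\Sigma_\sigma$, so the markings correspond. Hence $U_\sigma^+\to K$ is a fiber bundle with fiber $\cF(\Sigma_\sigma)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:disc}]
We use induction on $\ell$. By Lemma \ref{lem:RR}, we may assume that $\ell\ge5$. Then $X$ is simply connected. By Lemma \ref{lem:cut} and induction, every $U_\sigma$ is non-empty and simply connected.

Call $\varphi$ \emph{generic} if it is simple and at most one pair of its critical values has equal real parts. Generic coverings are dense, and every loop can be perturbed to consist of them. A generic $\varphi$ has $e\ge d+\ell-2$ thimbles. By following vertical lines downwards, we see that each complementary component of the thimbles contains one of the $d$ points over $-i\infty$. So there are at most $d$ such components, and the thimbles span a subspace of $H_1(\Sigma,\partial\Sigma;\mathbb F_2)$ of dimension at least
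\[
e-(d-1)\ge\ell-1\ge2.
\]
It follows that $\varphi$ lies in some $U_a$. Moreover, if $\varphi\in U_a\cap U_{a'}$, then either $a$ and $a'$ span an edge of $X$, or both are joined by edges to a third thimble of $\varphi$.

Since $X$ and the sets $U_a$ are connected, so is the dense set $\bigcup_aU_a$, and hence so is $\cF(\Sigma)$.

An edge loop $(a_j)$ in $X$ determines a loop in $\cF(\Sigma)$: choose points in the sets $U_{\{a_j,a_{j+1}\}}$ and join consecutive ones within $U_{a_j}$. Its homotopy class does not depend on the choices. It is trivial for the boundary of a triangle $\sigma$, since $U_\sigma\ne\varnothing$. We obtain a homomorphism $\pi_1(X)\to\pi_1(\cF(\Sigma))$.

This homomorphism is onto. Indeed, subdivide a loop of generic coverings into paths which lie in sets $U_{a_j}$. By the observation above, after inserting constant paths, we may assume that consecutive vertices $a_j$ span edges. Thus $\cF(\Sigma)$ is simply connected.
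\end{proof}

We record the result in the form in which it will be used.

\begin{corollary}\label{cor:disc}
Let $d\ge4$.
\begin{enumerate}
\item There is a simple covering $\varphi\colon\Sigma\to D$ with the given boundary values, and it is unique up to isotopy.
\item The labelled braid traced by a loop in $\cF^s(\Sigma)$ can be reduced to the trivial braid by isotopies and Montesinos moves.
\item Every non-separating arc between distinct marked points is isotopic to the union of two lifts under $\varphi$ of an embedded path from $i\infty$ to a critical value, which meets no other critical value.
\end{enumerate}
\end{corollary}

\begin{proof}
The space $\cF^s(\Sigma)$ is the complement of a hypersurface in a simply connected complex manifold. Hence it is connected, which gives (1). Its fundamental group is generated by conjugates of small loops around general points of the hypersurface, which gives (2). For (3), note that $U_a$ contains a simple covering and apply (1).
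\end{proof}

\section{Coverings branched over trivial tangles}

Let $B$ be a $3$-ball whose boundary is divided into two discs $D$ and $D_0$. Let $V$ be a handlebody with $d$ disjoint discs in its boundary, called \emph{spots}. Each spot comes with an orientation preserving homeomorphism onto $D_0$. A \emph{plat covering} is a simple covering $V\to B$ of degree $d$ which extends these homeomorphisms and is branched over a trivial tangle. This means that the components of the tangle, called \emph{bridges}, cobound disjoint \emph{bridge discs} with arcs in $D$.

Each bridge disc is doubly covered by a properly embedded disc in $V$, and we say that the covering \emph{folds} this disc. The folded discs of a system of bridge discs cut $V$ into $d$ balls with one spot each.

We can \emph{add a bridge} at any two boundary points $x_1\ne x_2$ over the same regular value, by gluing their sheets crosswise along a small bridge disc. This attaches a $1$-handle to the source at $x_1$ and $x_2$. Starting from $d$ copies of $B$, we see that any system of discs which cuts $V$ into balls with one spot each is folded by some plat covering. The same holds for any system of discs whose complementary components all contain a spot, since such a system can be enlarged to one of the previous kind.

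A \emph{free isotopy} of plat coverings is an isotopy $\beta_t\circ f\circ\alpha_t$ in which $\alpha_t$ and $\beta_t$ are only required to fix the spots and $D_0$. The following lemma lets us move the feet of a $1$-handle independently.

\begin{lemma}\label{lem:feet}
Let $\varphi\colon\Sigma\to D$ be a simple covering of degree $d\ge4$, where $\Sigma$ is connected and has $d$ boundary circles. Let $Q$ be the space of ordered pairs of distinct points in $\Sigma$, and let $Y\subset Q$ consist of the pairs lying over a common regular value. Then every path in $Q$ with endpoints in $Y$ is homotopic, with fixed endpoints, to a path in $Y$.
\end{lemma}

\begin{proof}
A transitive group generated by transpositions is the full symmetric group, so $Y$ is connected. It remains to show that $\pi_1(Y)\to\pi_1(Q)$ is onto. Let $p_1,p_2,p_3$ be distinct marked points and take $(p_1,p_2)$ as base point.

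An embedded arc $a$ between distinct marked points joins different boundary circles, so it is non-separating. By Corollary \ref{cor:disc}(3), we may assume that it consists of two lifts of a path $c$. Let $\gamma_a$ be the loop in $D$ which follows $c$, encircles the critical value, and returns.

If $a$ joins $p_1$ to $p_3$, then the lift of $\gamma_a$ to $Y$ is homotopic in $Q$ to the path which moves the first point along $a$ and keeps the second at $p_2$. The loops formed by two such arcs generate $\pi_1(\Sigma,p_1)$. So the image of $\pi_1(Y)$ contains all loops of the first point with the second fixed at $p_2$. By symmetry, it contains all loops of the second point with the first fixed at $p_1$.

If $a$ joins $p_1$ to $p_2$, then the lift of $\gamma_a^2$ turns the two points once around each other. By the exact sequence of the fibration which forgets one point, these three kinds of loops generate $\pi_1(Q)$.
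\end{proof}

\begin{lemma}\label{lem:free}
If $d\ge4$, or if $V$ is a ball, then any two plat coverings $V\to B$ are freely isotopic.
\end{lemma}

\begin{proof}
We use induction on the number of bridges, which is $d-1$ plus the genus of $V$. If there are no bridges, then the coverings are homeomorphisms and the claim is Alexander's theorem.

\smallskip\noindent
\textbf{Step I: A common folded disc.} Let $E\subset V$ be a non-separating disc or, if $V$ is a ball, a disc which cuts off one spot. We show that two plat coverings $f_0$ and $f_1$ which fold $E$ are freely isotopic.

Let $x_1$ and $x_2$ be the centers of the two copies of $E$ in $\partial V_E$. Shrink the bridge under $E$ and remove it. This gives coverings $f_j'\colon V_E\to B$ with $f_j'(x_1)=f_j'(x_2)$. Adding the bridge back recovers $f_j$ up to free isotopy and twists along $E$. These twists are also realized by free isotopies, because a half turn of the small bridge lifts to a twist along $E$. It therefore suffices to find a free isotopy from $f_0'$ to $f_1'$ during which $x_1$ and $x_2$ stay over a common regular value.

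By induction, there is a free isotopy $\beta_t\circ f_0'\circ\alpha_t$ from $f_0'$ to $f_1'$. If $E$ separates, we apply the induction to the component with $d-1$ spots. On the other component the coverings are homeomorphisms, so $\alpha_t$ can be chosen to suit any given $\beta_t$.

The path $t\mapsto(\alpha_t(x_1),\alpha_t(x_2))$ has its endpoints in the space $Y$ of pairs lying over a common regular value of $f_0'$. It is homotopic with fixed endpoints to a path in $Y$. For non-separating $E$, this is Lemma \ref{lem:feet}. In the other case, one of the points ranges over a disc which is mapped homeomorphically to $D$, and we let it follow the image of the other point.

By isotopy extension, we can change $\alpha_t$, keeping $\alpha_0$ and $\alpha_1$, so that the path lies in $Y$. This completes Step I.

\smallskip\noindent
\textbf{Step II: Balls.} If $V$ is a ball, the labels of the bridges form a tree on the set of sheets. Passing a small bridge with label $(d\,j)$ underneath a bridge with label $(d\,i)$ is a free isotopy, and it changes the first label to $(i\,j)$. So we may assume that the sheet $d$ occurs in only one label. The corresponding folded disc cuts off the $d$th spot. Such a disc is unique up to isotopy, and Step I applies.

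\smallskip\noindent
\textbf{Step III: Positive genus.} Now every plat covering folds a non-separating disc. By Step I, each non-separating disc $E$ determines a free isotopy class $[E]$. We show that $[E]=[E']$ for any two such discs.

Suppose first that they are disjoint. If each component of $V\setminus(E\cup E')$ contains a spot, then one covering folds both discs. If a component without spots is a ball, then the discs are isotopic. Otherwise, this component contains a disc $E''$ which does not separate it. Neither $E\cup E''$ nor $E'\cup E''$ separates $V$, and so $[E]=[E'']=[E']$.

In general, remove circles of intersection by an isotopy and surger $E$ along an outermost subdisc of $E'$. This gives two discs which are disjoint from $E$ and meet $E'$ in fewer arcs. Their homology classes modulo two add up to that of $E$, so one of them is non-separating. Induction on the number of arcs completes the proof.
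\end{proof}

\begin{proposition}\label{prop:trivial}
Let $V$ be connected, and let $f_0,f_1\colon V\to B$ be simple coverings of degree $d\ge4$ which are branched over trivial tangles and agree on $\partial V$. Then $f_0\sim f_1$.
\end{proposition}

\begin{proof}
The manifold $V$ consists of balls and $1$-handles, so it is a handlebody. Choose $D_0$ to be a small disc without branch values. Then $f_0$ and $f_1$ are plat coverings with a common restriction $\varphi\colon\Sigma\to D$, and $\Sigma$ is connected.

By Lemma \ref{lem:free}, there is a free isotopy $\beta_t\circ f_0\circ\alpha_t$ from $f_0$ to $f_1$. Since $\beta_1\circ\varphi=\varphi\circ\alpha_1^{-1}$, the path $t\mapsto\beta_t\circ\varphi$ is a loop in $\cF^s(\Sigma)$. Up to an isotopy fixing $\partial B$, the labelled tangle of $f_1$ is that of $f_0$ with the braid of this loop added in a collar. By Corollary \ref{cor:disc}(2), Montesinos moves remove the braid.

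Hence $f_1\sim f_0\circ h$ for a homeomorphism $h$ of $V$ which fixes $\partial V$. Such a homeomorphism of a handlebody is isotopic to the identity.
\end{proof}

\section{Coverings of the ball}

The existence part of the next proposition is due to Berstein and Edmonds \cite{BE}. We include its short proof along with that of uniqueness.

\begin{proposition}\label{prop:ball}
Let $W$ be a connected $3$-manifold with connected boundary. Every simple covering $\partial W\to\partial B$ of degree $d\ge4$ extends to a simple covering $W\to B$, and any two extensions are equivalent.
\end{proposition}

\begin{proof}
Choose a height function on $B$ for which all branch values in $\partial B$ lie in the upper hemisphere. Let $R_\pm\subset\partial W$ be the preimages of the two hemispheres. Then $R_-$ consists of $d$ discs and $R_+$ is connected. In particular, every Heegaard surface in the sense of Section \ref{sec:RS} is connected.

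For existence, take a Heegaard splitting $W=C_-\cup_\Sigma C_+$. The piece $C_-$ is a handlebody with $d$ spots, so it has a plat covering onto the lower half-ball. A covering of the upper half-ball by $C_+$ is obtained by adding bridges to the product covering on a collar of $R_+$. By Corollary \ref{cor:disc}(1), the two restrictions to $\Sigma$ are isotopic. We insert the isotopy in a collar and glue.

Now let $f_0$ and $f_1$ be two extensions. Isotope their branch tangles so that all local minima lie below the equatorial disc and all local maxima lie above it. Both half-balls then contain trivial tangles. Each extremum adds a $1$-handle to a collar of $R_\pm$, so the preimages $\Sigma_0$ and $\Sigma_1$ of the equatorial disc are Heegaard surfaces.

A small zigzag of the tangle across the equatorial disc creates one bridge disc on each side. Their folded lifts have boundaries which cross once. So the zigzag stabilizes the Heegaard surface. By the Reidemeister--Singer theorem, we may therefore assume, after isotopies, that $\Sigma_0=\Sigma_1$.

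By Corollary \ref{cor:disc}(1), a further isotopy preserving the two halves makes $f_0$ and $f_1$ agree on this surface. The tangles in the half-balls remain trivial, and we apply Proposition \ref{prop:trivial} to each half.
\end{proof}

\section{Tubing preimages of surfaces}

In this section we consider arbitrary maps $M\to N$, where $M$ is a connected $3$-manifold and $N$ contains a surface $S$ of one of the following types:
\begin{itemize}
\item[(A)] $N$ is a handlebody, and $S$ is a system of discs cutting it into a ball;
\item[(B)] $N$ is closed, and $S$ is a Heegaard surface.
\end{itemize}
In both cases, any two paths in $N_S$ from a given point to a given copy of a component of $S$ are homotopic through such paths.

An \emph{$S$-homotopy} is a homotopy through maps transverse to $S$. It changes the preimage of $S$ by an isotopy. A transverse map is \emph{connected} if each component of $S$ and of $N\setminus S$ has a non-empty connected preimage.

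Let $h$ be transverse to $S$ and $F=h^{-1}(S)$. Let $a\subset\interior M$ be an embedded arc which meets $F$ exactly at its ends. Suppose that we are given a homotopy of $h|_a$ in $N_S$, with fixed ends, into a copy of $S$. Extend this homotopy to a thin neighborhood of $a$ and push slightly across $S$. This changes $F$ by a tube along $a$, and we call it a \emph{tube move}. The same construction for a point of $\interior M\setminus F$ adds a small sphere to $F$, and we call it a \emph{birth}. We consider maps and moves up to $S$-homotopy. Note that tube moves preserve connectedness.

\begin{lemma}\label{lem:tubes}
Let $h_0$ and $h_1$ be homotopic connected maps. Then there is a map which is obtained from each of them by a sequence of tube moves.
\end{lemma}

\begin{proof}
We make three observations.

First, $h_0$ and $h_1$ are related by births, tube moves, and their inverses. Indeed, choose a homotopy $H\colon M\times I\to N$ transverse to $S$ for which time is a Morse function on the $3$-manifold $H^{-1}(S)$. Critical points of index $0$ and $1$ are births and tube moves, and those of index $3$ and $2$ are their inverses.

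Second, two moves starting from the same map commute. By general position, their points or arcs can be taken disjoint. Each move can then be performed after the other, with the same final result.

Third, a birth applied to a connected map $h$ can be undone by a tube move. Join the point of birth to the appropriate side of $h^{-1}(S)$ by an arc $a$ in the complement of $h^{-1}(S)$. By the remark on paths above, we may assume that the birth is defined by the path $h|_a$. The birth followed by the tube move along $a$ merely pushes a finger of $h^{-1}(S)$ along $a$, and this is an $S$-homotopy.

By the first two observations, some map $h$ is obtained from both $h_0$ and $h_1$ by births and tube moves. Write $g\to g'$ if $g'$ is obtained from $g$ by tube moves alone. We claim that there is a map $g_0$ with $h_0\to g_0$ and $h\to g_0$.

We prove this by induction along the sequence of moves from $h_0$ to $h$. Suppose that $h_0\to g$ and $k\to g$, and let $k'$ result from $k$ by one move. Commuting this move past the tube moves gives $k'\to g'$, where $g'$ results from $g$ by one move of the same kind. If it is a tube move, then $h_0\to g'$. If it is a birth, then $g'\to g$ because $g$ is connected, and so $k'\to g$. This proves the claim.

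Similarly, there is a map $g_1$ with $h_1\to g_1$ and $h\to g_1$. Commuting the tube moves from $h$ to $g_0$ with those from $h$ to $g_1$ gives the required map.
\end{proof}

\section{Coverings of handlebodies}

\begin{proposition}\label{prop:handlebody}
Let $U$ be a handlebody and $W$ a connected $3$-manifold. Let $h\colon(W,\partial W)\to(U,\partial U)$ be a map whose restriction to the boundary is a full simple covering of degree $d\ge4$. Then $h$ is homotopic to a simple covering, and any two simple coverings homotopic to $h$ are equivalent.
\end{proposition}

\begin{proof}
Choose discs $S=S_1\cup\dots\cup S_g$ which cut $U$ into a ball. We take their boundaries to miss the branch values and a disc in $\partial U$ with connected preimage. Then the preimage of $\partial U\setminus\partial S$ in $\partial W$ is connected.

It follows that a transverse map with these boundary values is connected as soon as the preimages $F_j$ of the discs $S_j$ are connected. In that case, for $F=\bigcup F_j$, both $W_F$ and $\partial W_F$ are connected. Since the discs and the ball $U_S$ are contractible, the $S$-homotopy class of a map is determined by the co-oriented surfaces $F_j$.

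\smallskip\noindent
\textbf{Step I: Existence.} Make $h$ transverse to $S$, and let $R$ be the component of $W\setminus F$ which meets $\partial W$. For each $j$, fix a component $F_j^*$ of $F_j$ meeting $\partial W$. Both of its sides are adjacent to $R$.

If $F$ has any other component, then, since $W$ is connected, some such component $C\subset F_j$ is adjacent to $R$. Join $C$ to the same side of $F_j^*$ by an arc in $R$. As $U_S$ is a ball, this arc defines a tube move, which reduces the number of components of $F$. So we may assume that $h$ is connected.

Choose simple coverings $F_j\to S_j$ by Corollary \ref{cor:disc}(1), and extend over $W_F$ by Proposition \ref{prop:ball}. The resulting covering is $S$-homotopic to $h$.

\smallskip\noindent
\textbf{Step II: Realizing a tube move.} Let $f$ be a simple covering which is connected, and consider a tube move along an arc with ends on one side of $F_j$. Let $F'\subset W_F$ be obtained from that copy of $F_j$ by pushing its interior inwards and adding the tube. Let $S'\subset U_S$ be obtained by pushing the interior of the corresponding copy of $S_j$ inwards.

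The disc $S'$ cuts $U_S$ into two balls. The surface $F'$ cuts $W_F$ into two connected manifolds with connected boundaries. Choose a simple covering $F'\to S'$, and extend it over both pieces by Proposition \ref{prop:ball}, keeping the values of $f$ on $\partial W_F$.

By the uniqueness part of the same proposition, applied to $W_F\to U_S$, the new covering is equivalent to $f$. After an isotopy of $U$ carrying $S'$ to $S_j$, it represents the result of the tube move.

\smallskip\noindent
\textbf{Step III: Uniqueness.} Let $f_0$ and $f_1$ be simple coverings homotopic to $h$. They are primitive, since their boundary values are. By Lemma \ref{lem:fingers}, we may assume that they are connected. By Lemma \ref{lem:tubes} and Step II, we may replace them by equivalent coverings which have the same surfaces $F_j$. By Corollary \ref{cor:disc}(1), they agree on these surfaces after an isotopy. Now Proposition \ref{prop:ball}, applied to $W_F\to U_S$, gives $f_0\sim f_1$.
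\end{proof}

\section{Proof of the main theorem}

Let $M$ and $N$ be closed and connected, and fix a Heegaard splitting $N=U\cup_SU'$. We say that a simple covering $M\to N$ of degree $d\ge4$ is \emph{adapted} if it is transverse to $S$ and full over $S$. An adapted covering is a connected map. We need two more lemmas.

\begin{lemma}\label{lem:realize}
Let $f$ be adapted, and let $h$ be obtained from $f$ by a tube move. Then $h$ is $S$-homotopic to an adapted covering which is equivalent to $f$.
\end{lemma}

\begin{proof}
Let $F=f^{-1}(S)$ and $\varphi=f|_F$. We may assume that the arc of the tube move lies in $W=f^{-1}(U)$. Write $U=(S\times I)\cup U_1$, where $S=S\times\{0\}$. Write $W=Z\cup W_1$, where $Z$ is the union of a collar $F\times I$ and a $1$-handle along the arc.

Perform the tube move with respect to $S\times\{1\}$ instead of $S$. This changes $f|_W$, by a homotopy fixing $F$, into a map $k$ which takes $Z$ to $S\times I$ and $W_1$ to $U_1$.

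Choose distinct points $x_1,x_2\in F$ over a regular value of $\varphi$. Since $\varphi$ is primitive, we can slide the feet of the $1$-handle to $x_1$ and $x_2$ along paths for which the image of the resulting core is a null-homotopic loop in $S$. This identifies $Z$, relative to $F$, with the source of the covering obtained from $\varphi\times\id_I$ by adding a bridge at $(x_1,1)$ and $(x_2,1)$.

Since $Z$ deformation retracts to the union of $F$ and the core, $k|_Z$ is homotopic to this covering. The homotopy may be taken to fix $F$ and to keep the image of $\partial W_1$ in $S\times\{1\}$. We extend it to a homotopy of $k|_{W_1}$ in $U_1$.

The new covering $\partial W_1\to\partial U_1$ is again full. By Proposition \ref{prop:handlebody}, we may therefore make the map a simple covering on $W_1$ as well. We obtain a simple covering $W\to U$ homotopic to $f|_W$. By the same proposition, it is equivalent to $f|_W$. Extend it by $f$, and apply an isotopy of $N$ which carries $S\times\{1\}$ to $S$.
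\end{proof}

\begin{lemma}\label{lem:cylinder}
Let $\varphi_t\colon F\to S$ be a homotopy between full simple coverings of degree $d\ge4$. Then the map $F\times I\to S\times I$, $(x,t)\mapsto(\varphi_t(x),t)$, is homotopic, relative to the boundary, to a simple covering.
\end{lemma}

\begin{proof}
Let $q(x,t)=\varphi_t(x)$. Choose a common regular value $y$ of $\varphi_0$ and $\varphi_1$, outside a disc whose preimage under $\varphi_0$ is connected. Make $q$ transverse to $y$. Since $\varphi_0$ and $\varphi_1$ preserve orientation, the oriented $1$-manifold $q^{-1}(y)$ consists of $d$ arcs from $F\times\{0\}$ to $F\times\{1\}$, together with some circles. We first remove the circles.

Let $\delta$ be a small disc around $y$, so that $q^{-1}(\delta)$ is a tubular neighborhood of $q^{-1}(y)$. Its exterior $W$ is connected. The map $q\colon W\to S\setminus\interior\delta$ is primitive, because its restriction to the bottom is primitive. Hence we can join the tube around a given circle to the tube around one of the arcs by an embedded arc $c\subset W$ whose image is homotopic in $S\setminus\interior\delta$, with fixed ends, into $\partial\delta$.

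After a homotopy near $c$ which does not change $q^{-1}(y)$, there is a thin ball $B$ along $c$ which is mapped into a disc around $y$. We choose it to meet $q^{-1}(y)$ in two segments, one from the circle and one from the arc. Identify the disc with $\C$ and $y$ with $0$.

Every oriented tangle in $B$ with the same signed endpoints is the transverse zero set of some extension $B\to\C$ of $q|_{\partial B}$. Indeed, the line bundle dual to the tangle is trivial, and the boundary values can be corrected because maps $\partial B\to\C\setminus\{0\}$ extend over $B$. All such extensions are homotopic. We may therefore reconnect the two segments crosswise, which merges the circle into the arc.

Repeating this, we may assume that $q^{-1}(y)$ consists of $d$ arcs. Choose the $I$-coordinate of the map so that each of their $d$ tubes is mapped homeomorphically onto $\delta\times I$. On the exterior of the tubes, we then have a map to the handlebody $(S\setminus\interior\delta)\times I$ whose boundary values form a full simple covering. Proposition \ref{prop:handlebody} completes the proof.
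\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Equivalent coverings are homotopic by the Alexander trick. Conversely, let $f_0$ and $f_1$ be homotopic. By Lemma \ref{lem:fingers}, we may assume that they are adapted. By Lemmas \ref{lem:tubes} and \ref{lem:realize}, we may further assume that they are $S$-homotopic.

After isotopies, there are then decompositions
\[
M=W\cup(F\times I)\cup W',\qquad N=U\cup(S\times I)\cup U',
\]
and a homotopy $h_t$ from $f_0$ to $f_1$ which respects them and has the form $\varphi_t\times\id_I$ on $F\times I$. Here $W$ is attached along $F\times\{0\}$, and $\varphi_0$ and $\varphi_1$ are full simple coverings. Define $k\colon M\to N$ by
\[
k|_W=f_0,\qquad k(x,t)=(\varphi_t(x),t)\ \text{ on } F\times I,\qquad k|_{W'}=f_1.
\]
By Lemma \ref{lem:cylinder}, a homotopy of the middle piece turns $k$ into a simple covering $g$.

The coverings $g$ and $f_0$ agree on $W$. On $(F\times I)\cup W'$ they are homotopic, relative to the boundary, as maps to the handlebody $(S\times I)\cup U'$. Indeed, a homotopy from $f_0$ to $k$ is given by $(x,t)\mapsto(\varphi_{st}(x),t)$ on $F\times I$ and by $h_s$ on $W'$. Proposition \ref{prop:handlebody} gives $g\sim f_0$.

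The same argument over the handlebody $U\cup(S\times I)$ gives $g\sim f_1$. Hence $f_0\sim f_1$.
\end{proof}

\section{Reformulation for arbitrary branched coverings}\label{sec:reformulation}

We finish by removing the assumption that the coverings are simple. The following reduction is standard; compare \cite{BE}.

\begin{lemma}\label{lem:simplify}
Every branched covering between closed $3$-manifolds is homotopic, through branched coverings, to a simple covering.
\end{lemma}

\begin{proof}
The branch values form a graph. Decompose a regular neighborhood of this graph into balls around the vertices and cylinders around the edges. Over a cylinder, each component of the covering has the form $(z,t)\mapsto(z^k,t)$. Over a ball, each component is the cone over a branched covering $\bS^2\to\bS^2$.

By the Alexander trick, deform the maps $z^k$ to simple coverings of the disc with pairwise distinct critical values. Extend this deformation over the balls by coning. The coverings $\bS^2\to\bS^2$ are now simple. By the theorem of L\"uroth and Clebsch, each of them is, up to homeomorphisms, the boundary of a plat covering between balls.

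Using the Alexander trick once more, replace each cone by such a covering. By general position, we may choose these coverings so that the branch tangles of different components are disjoint. The result is simple.
\end{proof}

Theorem \ref{thm:short} is the case $r=1$ of the following statement.

\begin{theorem}
Let $f_0,f_1\colon M\to N$ be homotopic branched coverings of degree $d$ between closed, connected, and oriented $3$-manifolds. Let $r$ be the index of $(f_0)_*\pi_1(M)$ in $\pi_1(N)$. If $d\ge4r$, then $f_0$ and $f_1$ are homotopic through branched coverings.
\end{theorem}

\begin{proof}
Lift the homotopy to the $r$-sheeted covering space $N'$ of $N$ which corresponds to $(f_0)_*\pi_1(M)$. Its ends are primitive branched coverings $M\to N'$ of degree $d/r\ge4$. By Lemma \ref{lem:simplify}, we may assume that they are simple. By Theorem \ref{thm:main}, they are equivalent, and hence homotopic through branched coverings. Composing this homotopy with $N'\to N$ proves the claim.
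\end{proof}

\end{document}
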